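\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\map}{\operatorname{map}}

\begin{document}

\title{Bisections by hyperplane arrangements beyond powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arrangement of $k$ hyperplanes colors $\R^d$ like a chessboard. Let $B(d,k)$ be the largest number of measures that can always be bisected simultaneously by such a coloring. Langerman conjectured that the trivial upper bound $dk$ is attained. For $d=2^a+\ell$ with $0\le\ell<2^a$, Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev \& Kliem proved the lower bound $2^ak$, and $2^ak+\ell$ for odd $k$. For large $k$ this is only about $dk/2$ when $d$ lies just below a power of two.

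We prove that, as $d\to\infty$ and uniformly in $k$,
\[
B(d,k)\ \ge\ (1-o(1))\,d\cdot\min\Big\{k,\ \frac{k+\log_2 d}{2}\Big\}.
\]
So the conjecture holds asymptotically for up to $\log_2 d$ hyperplanes, and after that every two further hyperplanes bisect about $d$ further measures. The proof uses Euler classes in Morava $E$-theory. Its main step is a homotopical form of Hensel's lemma, applied to the relation that two equal hyperplanes cancel.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $d\ge1$ and $k\ge1$ be integers. A \emph{$k$-element affine hyperplane arrangement} in $\R^d$ is a $k$-tuple of oriented affine hyperplanes, with repetitions allowed. It is given by non-constant affine functions $p_1,\dots,p_k$. A measure on $\R^d$ is \emph{nice} if it is a finite Borel measure for which all affine hyperplanes are null sets. The arrangement \emph{bisects} a nice measure $\mu$ if
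\[
\mu(\{p_1\cdots p_k\ge0\})=\mu(\{p_1\cdots p_k\le0\}).
\]
We write $B(d,k)$ for the largest $j$ such that any $j$ nice measures on $\R^d$ are bisected by a common $k$-element arrangement. In the notation of \cite{BDKK}, this is the largest $j$ with $(d,j,k)\in\Lambda$. All logarithms are to base $2$.

\medskip
Measures concentrated near points in general position show that $B(d,k)\le dk$, and the ham sandwich theorem gives equality for $k=1$. Barba, Pilz \& Schnider \cite{BPS} proved equality for $d=k=2$ and stated the conjecture, due to Langerman, that it always holds. Hubard and Karasev \cite{HK} confirmed this when $d$ is a power of two. The main theorem of Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev \& Kliem \cite[Thm.\,1.2]{BDKK} contains their result and extends it. For $d=2^a+\ell$ with $0\le\ell<2^a$ it gives
\begin{equation}\label{eq:old}
B(d,k)\ge 2^ak,\qquad\text{and}\qquad B(d,k)\ge 2^ak+\ell\quad\text{if $k$ is odd}.
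\end{equation}
Crabb \cite{Crabb} gave another proof, which also covers spherical arrangements. The exact form of the conjecture is false: Hubard and Sober\'on \cite{HS} found six measures in $\R^3$ that no two planes bisect.

\medskip
In \eqref{eq:old} at most one hyperplane profits from the $\ell$ extra dimensions. Our main result lets about $\log d$ hyperplanes use all $d$ dimensions, while each remaining hyperplane still contributes about $d/2$.

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is a $d_0$ such that, for all $d\ge d_0$ and all $k\ge1$,
\[
B(d,k)\ \ge\ (1-\varepsilon)\,d\cdot\min\Big\{k,\ \frac{k+\log d}{2}\Big\}.
\]
\end{theorem}

We deduce it from the following bounds with error terms. Put $h_0(d):=\lfloor\log d-2\log\log d\rfloor-3$.

\begin{theorem}\label{th:errors}
Let $d\ge2$ and $k\ge1$ be integers.
\begin{compactenum}[\rm\quad(a)]
\item If $2^{k+1}k\log(dk)\le d$, then
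\[
B(d,k)\ \ge\ dk-2^{k+2}k\log(dk).
\]
\item For every integer $\kappa\ge1$ there is a $d_1(\kappa)$ such that, if $d\ge d_1(\kappa)$ and $h_0(d)\le k\le\kappa\log d$, then
\[
B(d,k)\ \ge\ \frac d2\,\big(k+\log d-2\log\log d-9\big).
\]
\end{compactenum}
In both cases all the hyperplanes can be chosen to pass through any prescribed point.
\end{theorem}

To compare with \eqref{eq:old}, let $d=2^{a+1}-1$ and $k\sim\gamma\log d$, with $\gamma>0$ fixed and $a\to\infty$. Then \eqref{eq:old} gives the fraction $\frac12$ of the upper bound $dk$. Theorem~\ref{th:main} gives the fraction $1$ for $\gamma\le1$, and $\frac12(1+\frac1\gamma)$ for $\gamma\ge1$. For general $d$ and large $k$, its leading term exceeds $2^ak$ exactly when $\ell>0$ and $k<\frac{d}{2^{a+1}-d}\log d$. As a numerical example, Theorem~\ref{th:BU} below gives $B(1023,3)\ge2500$, where \eqref{eq:old} gives $2047$.

\medskip
Part (a) uses only that reversing the orientation of a hyperplane swaps the colors. It belongs to the line of work on Brown--Peterson Euler classes of products of projective spaces by Astey \cite{Astey}, Davis \cite{Davis84,Davis18} and Song and Wilson \cite{SW}. For $k=2$, a bound of this shape already follows from the non-immersion theorem in \cite{Davis84}. That argument by itself stops at about $d\log d$ measures. Part (b) goes further by using two more properties of the problem: hyperplanes can be permuted, and two equal hyperplanes cancel.

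\medskip
We prove no new upper bounds, and for fixed $d$ and $k\to\infty$ we do not improve \eqref{eq:old}. Our proof also gives no explicit value of $d_1(\kappa)$. In the following question, only the inequality ``$\ge$'' is established.

\begin{question}
Is $B(d,k)=(1+o(1))\max\big\{2^ak,\ d\min\{k,\frac{k+\log d}2\}\big\}$ as $d\to\infty$, uniformly in $k$?
\end{question}

The proof has the following steps.
\begin{compactitem}[---]
\item In Section~\ref{sec:scheme} we reduce the problem to a Borsuk--Ulam type theorem, Theorem~\ref{th:BU}. The hyperplanes are divided into $h$ blocks of odd size.
\item In Section~\ref{sub:hensel} we show that a block of $2N-1$ hyperplanes is as good as one sphere of about $N$ times the dimension, up to an integer factor that depends only on $N$.
\item In Sections~\ref{sub:ideal} and \ref{sub:algebra} we show that the Euler class on the resulting product of $h$ spheres is non-zero, by a computation in a regular local ring of dimension $h$.
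\end{compactitem}
The published results on Morava $E$-theory that we use are stated in the appendix, Section~\ref{sec:appendix}.

\section{From a partition problem to a Borsuk--Ulam type problem}\label{sec:scheme}

Let $S$ be the unit sphere of $\CC^m$. We call a continuous map $\Phi\colon S^k\to\R^j$, defined on the $k$-fold product of $S$, a \emph{chessboard map} if
\begin{compactenum}[\rm\quad(i)]
\item $\Phi$ is invariant under permutations of its arguments,
\item $\Phi$ is odd in each argument, and
\item for $k\ge2$, the value $\Phi(w,w,w_3,\dots,w_k)$ is independent of $w$.
\end{compactenum}

\begin{proposition}\label{prop:test}
Let $d\ge2$ and $m=\lfloor d/2\rfloor$. If every chessboard map $S^k\to\R^j$ has a zero, then any $j$ nice measures on $\R^d$ are bisected by $k$ hyperplanes through any prescribed point.
\end{proposition}

\begin{proof}
Take the point to be the origin, and embed $\CC^m$ linearly and isometrically in $\R^d$. For nice measures $\mu_1,\dots,\mu_j$ put
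\[
\Phi(w_1,\dots,w_k):=\Big(\int_{\R^d}\prod_{i=1}^k\sgn\langle z,w_i\rangle\,d\mu_r(z)\Big)_{1\le r\le j}.
\]
Hyperplanes are null sets, so $\Phi$ is continuous by dominated convergence and satisfies (i)--(iii). At a zero of $\Phi$, the hyperplanes $w_1^\perp,\dots,w_k^\perp$ bisect all the measures.
\end{proof}

Next we build properties (i) and (iii) into the configuration space. Call two points of $S^k$ equivalent if the same elements of $S$ occur in them an odd number of times, and let $Y_k$ be the quotient space. Two $k$-tuples are equivalent exactly when their $2k$ entries can be matched in equal pairs. Hence the relation is closed and $Y_k$ is compact Hausdorff. It follows that concatenation induces continuous maps $Y_k\times Y_l\to Y_{k+l}$. They make
\[
Y:=\coprod_{k\ge0}Y_k
\]
a commutative topological monoid, with $Y_1=S$. The group $\Z/2$ acts on this monoid by negating all entries. The class $\tau\in Y_2$ of $(w,w)$ is independent of $w$ and is fixed by the action. Thus
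\begin{equation}\label{eq:cancel}
w\cdot w=\tau\qquad\text{for all }w\in S.
\end{equation}

Let $G:=(\Z/2)^h$. Let $L_i$ be the complex line on which the $i$-th generator acts by $-1$ and the other generators act trivially, and put $L:=L_1\otimes\dots\otimes L_h$.

\begin{proposition}\label{prop:blocks}
Let $k=k_1+\dots+k_h$ with all $k_i$ odd, and let $j\le2J$. If some chessboard map $S^k\to\R^j$ has no zero, then there is a $G$-equivariant map
\[
Y_{k_1}\times\dots\times Y_{k_h}\longrightarrow S(L^{\oplus J}).
\]
\end{proposition}

\begin{proof}
By (i) and (iii) the chessboard map factors through $Y_k$. Compose the resulting map with the multiplication $Y_{k_1}\times\dots\times Y_{k_h}\to Y_k$ and an inclusion $\R^j\subseteq\CC^J$, and normalize. The $i$-th generator of $G$ negates an odd number of entries, so by (ii) it changes the sign of the value.
\end{proof}

The topological result of this paper is the following.

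\begin{theorem}\label{th:BU}
There are non-negative integers $\sigma_1=0,\sigma_2,\sigma_3,\dots$ with the following property. Let $m$, $h$ and $N_1,\dots,N_h$ be positive integers, and put
\[
k:=\sum_{i=1}^h(2N_i-1),\qquad n:=\frac{m(k+h)}2,\qquad
t:=(2^h-1)\Big((h-1)\lfloor\log n\rfloor+\sum_{i=1}^h\sigma_{N_i}\Big).
\]
If $t<m$ and $1\le j\le 2(n-h-2t)$, then every chessboard map $S^k\to\R^j$ has a zero.
\end{theorem}

\section{Proof of Theorems \ref{th:main} and \ref{th:errors}}

We use the notation of Section~\ref{sec:appendix}. Thus $E$ is Morava $E$-theory of height $h$ at the prime $2$, with formal group law $F$. A space $X$ with a group action defines an $E$-module $E[X]$ with the same action, and a map $\epsilon\colon E[X]\to\one$ to the unit object. Drinfeld's quotient of $E^0[[x_1,\dots,x_h]]$ is denoted by $D$. In a regular local ring with maximal ideal $\mm$, the $\mm$-adic order is denoted by $\ord$; it is a valuation.

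Theorem~\ref{th:BU} follows from three propositions. The first replaces a block of hyperplanes by a single sphere. Here $\Z/2$ acts antipodally on spheres, and $x\in E^0(B\Z/2)$ is the Euler class of the complex sign representation.

\begin{proposition}\label{prop:hensel}
There are positive integers $c_1=1,c_2,c_3,\dots$ with the following property. For all $N,m,h\ge1$ there are a $\Z/2$-equivariant map of $E$-modules
\[
\theta\colon E[S(\CC^{Nm})]\longrightarrow E[Y_{2N-1}]
\]
and a power series $f\in E^0[[x]]$ such that $\epsilon\circ\theta=f\epsilon$ and $f\equiv c_N\pmod{x^m}$.
\end{proposition}

It is essential that $c_N$ depends neither on $m$ nor on $h$. The second proposition turns vanishing on a product of spheres into membership in an ideal.

\begin{proposition}\label{prop:ideal}
Let $n_1,\dots,n_h\ge1$, and let $X:=S(L_1^{\oplus n_1})\times\dots\times S(L_h^{\oplus n_h})$. If $g\in E^0[[x_1,\dots,x_h]]$ restricts to zero in $E^0_G(X)$, then its image in $D$ lies in the ideal $(x_1^{n_1},\dots,x_h^{n_h})$.
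\end{proposition}

The third proposition is commutative algebra.

\begin{proposition}\label{prop:algebra}
Let $D$ be any regular local ring of residue characteristic $2$, with regular system of parameters $y_1,\dots,y_h$. Let $n_1,\dots,n_h\ge1$, and put $n:=\sum n_i$ and $s:=(h-1)\lfloor\log n\rfloor$. Suppose that $f\in D$ satisfies
\[
t:=\ord(2^sf)<\min_i n_i\qquad\text{and}\qquad J:=n-h-2t\ge0.
\]
Then $f\cdot(y_1+\dots+y_h)^J\notin(y_1^{n_1},\dots,y_h^{n_h})$.
\end{proposition}

We first derive the theorems from these propositions.

\begin{proof}[Proof of Theorem \ref{th:BU}]
Let $\sigma_N$ be the exponent of $2$ in $c_N$. Put $n_i:=N_im$, so that $\sum n_i=n$, and put $J:=n-h-2t$. Suppose that some chessboard map $S^k\to\R^j$ has no zero. By Proposition~\ref{prop:blocks}, the space $Z:=\prod_iY_{2N_i-1}$ maps equivariantly to $S(L^{\oplus J})$. Hence $x_L^J\epsilon\colon E[Z]\to\one$ is null, where $x_L=x_1+_F\dots+_Fx_h$ is the Euler class of $L$.

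Take $\theta_i$ and $f_i$ from Proposition~\ref{prop:hensel} with $N=N_i$. Pull $\theta_i$ back along the $i$-th projection $G\to\Z/2$, and form the tensor product. With $X$ as in Proposition~\ref{prop:ideal}, this is a $G$-equivariant map $\Theta\colon E[X]\to E[Z]$ satisfying
\[
\epsilon\circ\Theta=f\epsilon,\qquad f:=f_1(x_1)\cdots f_h(x_h).
\]
So $fx_L^J$ vanishes in $E^0_G(X)$, and Proposition~\ref{prop:ideal} gives
\begin{equation}\label{eq:member}
f\,x_L^J\in(x_1^{n_1},\dots,x_h^{n_h})\subseteq D .
\end{equation}

By \eqref{eq:ord2} we have $\ord(c_{N_i})=(2^h-1)\sigma_{N_i}\le t<m$. Since $f_i(x_i)\equiv c_{N_i}$ modulo $x_i^m$, the element $f_i(x_i)$ has the same order as $c_{N_i}$. With $s=(h-1)\lfloor\log n\rfloor$ we obtain $\ord(2^sf)=t<\min_i n_i$.

Finally, write $x_L=U_1x_1+\dots+U_hx_h$, where the $U_i$ are power series with constant term $1$. (This removal of the formal group law is known from the study of Jordan blocks; compare \cite{McN}.) The elements $y_i:=U_ix_i$ form a regular system of parameters of $D$, their sum is $x_L$, and $(y_i^{n_i})=(x_i^{n_i})$. Thus \eqref{eq:member} contradicts Proposition~\ref{prop:algebra}.
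\end{proof}

\begin{proof}[Proof of Theorem \ref{th:errors}]
We apply Theorem~\ref{th:BU} and Proposition~\ref{prop:test} with $m=\lfloor d/2\rfloor$. Whenever $t<m$, they give
\begin{equation}\label{eq:general}
B(d,k)\ \ge\ \frac{(d-1)(k+h)}{2}-2h-4t ,
\end{equation}
with hyperplanes through a prescribed point.

(a) Take $h=k$ and all $N_i=1$. Then $t\le2^k(k-1)\log(dk)$. The hypothesis gives $2t+2\le d$, so $t<m$. Since $3k\le2^{k+2}\log(dk)$, the right side of \eqref{eq:general} is at least
\[
dk-3k-2^{k+2}(k-1)\log(dk)\ \ge\ dk-2^{k+2}k\log(dk).
\]

(b) Write $\lambda:=\log d$ and $h_0:=h_0(d)$, so that $2^{h_0}\le d/(8\lambda^2)$. Let $d$ be large in terms of $\kappa$. Choose $h\in\{h_0-1,h_0\}$ with $h\equiv k\pmod2$. Then $\lambda/2\le h\le\lambda$ and $h\le k\le2\kappa h$. Therefore $(k+h)/2$ is a sum of $h$ integers $N_i$ with $1\le N_i\le\kappa+1$, and these satisfy $\sum(2N_i-1)=k$.

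We have $n\le\kappa\lambda d$, and only finitely many of the constants $\sigma_N$ can occur. So $\log n+\sigma_{N_i}\le2\lambda$ for large $d$, and
\[
t\le2^h\cdot h\cdot2\lambda\le d/4<m .
\]
For large $d$ the right side of \eqref{eq:general} is then at least $\frac d2(k+h-4)$. The claim follows because $h>\lambda-2\log\lambda-5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $\varepsilon<1$. Fix an integer $\kappa\ge1/\varepsilon$, let $d$ be large, and write $\lambda:=\log d$.

If $k\le h_0(d)$, then $k\le\lambda$ and $2^{k+2}\log(dk)\le d/\lambda$. So Theorem~\ref{th:errors}(a) applies and gives $B(d,k)\ge(1-1/\lambda)dk$.

If $h_0(d)\le k\le\kappa\lambda$, the claim follows from Theorem~\ref{th:errors}(b).

If $k>\kappa\lambda$, then $\lambda<\varepsilon k$, and \eqref{eq:old} gives $B(d,k)\ge2^ak>dk/2\ge(1-\varepsilon)\,d\,(k+\lambda)/2$.
\end{proof}

It remains to prove the three propositions.

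\subsection{Proof of Proposition \ref{prop:hensel}}\label{sub:hensel}

In a commutative $\Q$-algebra, a solution of $u^2=1$ modulo $p$ lifts to a solution modulo $p^N$. The lift is a polynomial of degree $2N-1$ in $u$, obtained by truncating the binomial series for $u\,(1-(1-u^2))^{-1/2}$. This is the classical lifting of idempotents; see for example \cite{CQ}. We apply this idea to the relation \eqref{eq:cancel}, with $p=x^m$. The degree of the polynomial becomes the number of hyperplanes in the block.

\subsubsection{Hensel's lemma for differential graded algebras}

We use homological grading, with no boundedness assumption.

\begin{lemma}\label{lem:dga}
Let $(A,\partial)$ be a commutative differential graded algebra over $\Q$, and let $p,\tau$ be cycles of degree $0$. Let $A[\xi]=A\oplus\xi A$ be the Koszul algebra with $|\xi|=1$ and $\partial\xi=p$. Suppose that $u-\xi v$, with $u,v\in A$, is a cycle of degree $0$ in $A[\xi]$ whose square is homologous to $\tau$. Then
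\[
\tau^i[v]\in p^i\,H_{-1}(A)\qquad\text{for all }i\ge0 .
\]
\end{lemma}

\begin{proof}
The cycle condition says that $\partial u=pv$ and $\partial v=0$. Since $v$ has odd degree, $v^2=0$. By assumption there are $r,r'\in A$, of degrees $0$ and $1$, with
\[
\tau-u^2+2\xi uv=\tau-(u-\xi v)^2=\partial(r'+\xi r)=\partial r'+pr-\xi\,\partial r .
\]
Hence $\partial r=-2uv$ and $\partial r'=\tau-u^2-pr$. The elements $\omega_i:=r^iv$ are cycles, because $v^2=0$. For $i\ge1$ we compute
\[
\partial(ur^i)=p\,\omega_i-2i\,u^2\omega_{i-1},\qquad
\partial(r'\omega_{i-1})=(\tau-u^2)\,\omega_{i-1}-p\,\omega_i .
\]
Therefore
\[
\partial\big(ur^i-2i\,r'\omega_{i-1}\big)=(2i+1)\,p\,\omega_i-2i\,\tau\,\omega_{i-1}.
\]
So $\tau[\omega_{i-1}]=\frac{2i+1}{2i}\,p\,[\omega_i]$, and the lemma follows by induction from $\omega_0=v$.
\end{proof}

\subsubsection{Uniform denominators}

For the moment fix $m$ and $h$, and work in the category $\mathcal C_{\Z/2}$ of Section~\ref{sub:euler}. For $n\ge1$ abbreviate $K_n:=E[S(\CC^n)]$. By \eqref{eq:gysin} there is an exact triangle
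\begin{equation}\label{eq:Kn}
\Sigma^{-1}\one\xrightarrow{\ \delta\ }K_n\xrightarrow{\ \epsilon\ }\one\xrightarrow{\ x^n\ }\one .
\end{equation}
Since $Y$ is a commutative monoid with a $\Z/2$-action, $E[Y]$ is a commutative algebra in $\mathcal C_{\Z/2}$. The mapping spectra
\[
A_{m,h}:=\map(\one,E[Y]),\qquad A'_{m,h}:=\map(K_m,E[Y])
\]
are therefore $E_\infty$-rings, the second through the diagonal of $S$. Composition with $\epsilon$ is a map of $E_\infty$-rings $A_{m,h}\to A'_{m,h}$. By \eqref{eq:Kn} it fits into an exact triangle of $A_{m,h}$-modules
\begin{equation}\label{eq:AA}
A_{m,h}\xrightarrow{\ x^m\ }A_{m,h}\longrightarrow A'_{m,h}\xrightarrow{\ \beta\ }\Sigma A_{m,h},
\end{equation}
where $\beta$ is, up to sign, composition with $\delta$.

The fixed point $\tau\in Y$ gives a class $\tau\in\pi_0A_{m,h}$. The equivariant inclusion $S=Y_1\subseteq Y$ gives a class $\bar u\in\pi_0A'_{m,h}$. Its square is induced by the map $w\mapsto w\cdot w$, so \eqref{eq:cancel} says that $\bar u^2=\tau$ in $\pi_0A'_{m,h}$.

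\begin{lemma}\label{lem:uniform}
For every $N\ge1$ there is a positive integer $c_N$, with $c_1=1$, such that for all $m$ and $h$
\[
c_N\,\tau^{N-1}\beta(\bar u)\in x^{(N-1)m}\,\pi_{-1}A_{m,h}.
\]
\end{lemma}

\begin{proof}
The case $N=1$ is trivial. In general, take the product over all pairs $(m,h)$ and rationalize afterwards:
\[
A:=\Big(\prod_{m,h}A_{m,h}\Big)\otimes\Q,\qquad A':=\Big(\prod_{m,h}A'_{m,h}\Big)\otimes\Q .
\]
Let $p\in\pi_0A$ be the class of the family $(x^m)_{m,h}$, and define $\tau\in\pi_0A$ and $\bar u\in\pi_0A'$ in the same way. Products and rationalization are exact. So \eqref{eq:AA} identifies $A'$, as an $A$-module under $A$, with the cofiber of $p$. We still have $\bar u^2=\tau$.

By Section~\ref{sub:rational}, we may represent $A\to A'$ by a map of commutative differential graded $\Q$-algebras. Represent $p$ and $\tau$ by cycles. The mapping cone $A\oplus\xi A$ of $p$ is a semifree $A$-module, so its identification with $A'$ is realized by a quasi-isomorphism of $A$-modules $A\oplus\xi A\to A'$ that extends $A\to A'$. The image of $\xi$ has odd degree and hence square zero. Thus this is a quasi-isomorphism of algebras $A[\xi]\to A'$.

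Represent $\bar u$ by a cycle $u-\xi v$, so that $\beta(\bar u)=\pm[v]$. Lemma~\ref{lem:dga} shows that $\tau^{N-1}\beta(\bar u)$ is divisible by $p^{N-1}$ in
\[
\pi_{-1}A=\Q\otimes\prod_{m,h}\pi_{-1}A_{m,h}.
\]
Multiplying by one positive integer $c_N$ turns this into a relation in the product itself. Its components are the required relations.
\end{proof}

\subsubsection{Construction of the map $\theta$}

Put $n:=Nm$, and let $\theta_0\colon K_m\to E[Y_{2N-1}]$ be induced by $w\mapsto\tau^{N-1}w$. Then $\epsilon\theta_0=\epsilon$. The object $E[Y_{2N-1}]$ is a direct summand of $E[Y]$. Projecting the relation of Lemma~\ref{lem:uniform} to this summand gives a map $\omega\colon\Sigma^{-1}\one\to E[Y_{2N-1}]$ with
\[
x^{n-m}\omega=c_N\,\theta_0\delta .
\]
Since $x^m\delta=0$ as a map to $K_m$, we get $x^n\omega=0$. By \eqref{eq:Kn} there is a map $\theta'\colon K_n\to E[Y_{2N-1}]$ with $\theta'\delta=\omega$.

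Comparing the triangles \eqref{eq:Kn} for $m$ and $n$ gives a map $\iota\colon K_m\to K_n$ with $\epsilon\iota=\epsilon$ and $\iota\delta=x^{n-m}\delta$. Then $(\theta'\iota-c_N\theta_0)\delta=0$, so $\theta'\iota-c_N\theta_0=\eta\epsilon$ for some $\eta\colon\one\to E[Y_{2N-1}]$. Put $\theta:=\theta'-\eta\epsilon$. It satisfies
\[
\theta\iota=c_N\theta_0 .
\]

The group $E^1(B\Z/2)$ vanishes. So by \eqref{eq:Kn} every map $K_n\to\one$ is a multiple of $\epsilon$, and we can write $\epsilon\theta=f\epsilon$ with $f\in E^0(B\Z/2)$. Composing with $\iota$ shows that $(f-c_N)\epsilon$ vanishes on $K_m$. Hence $f-c_N$ is divisible by $x^m$, and $f$ lifts to a power series of the form $c_N+x^mg(x)$. This proves Proposition~\ref{prop:hensel}.\qed

\subsection{Proof of Proposition \ref{prop:ideal}}\label{sub:ideal}

Let $T:=(S^1)^h\supseteq G$, and regard $L_1,\dots,L_h$ as the standard characters of $T$. Let $R$ be the $E_\infty$-ring $E^{BT}$. Its homotopy is even and periodic, and $\pi_0R=E^0[[x_1,\dots,x_h]]$. For $z\in\pi_0R$ let $R/z$ be the cofiber of multiplication by $z$. All tensor products below are over $R$. Put
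\[
P:=\bigotimes_{i=1}^hR/[2](x_i),\qquad Q:=\bigotimes_{i=1}^hR/x_i^{n_i}.
\]
We have $T/G\cong\prod_iS(L_i^{\otimes2})$ and $X_{hG}\simeq(T/G\times X)_{hT}$. Applying \eqref{eq:gysin} to each of the $2h$ sphere factors identifies the $R$-module $E^{X_{hG}}$ with $P\otimes Q$, compatibly with the units. So the hypothesis says that $g$ maps to zero in $\pi_0(P\otimes Q)$.

Both $\pi_0R$ and its quotient $D$ are regular local rings. The kernel of $\pi_0R\to D$ is therefore generated by a regular sequence $g_1,\dots,g_h$. The module
\[
\mathcal D:=\bigotimes_{i=1}^hR/g_i
\]
has even homotopy and $\pi_0\mathcal D=D$.

Multiplication by $g_i$ on $R/g_i$ vanishes on $R$, so it factors through a map $\Sigma R\to R/g_i$. This map is null, because $\pi_1(R/g_i)=0$. Hence every element of the ideal $(g_1,\dots,g_h)$ acts as zero on $\mathcal D$. By \eqref{eq:drinfeld} this ideal contains each $[2](x_i)$. It follows that each map $\mathcal D\to\mathcal D\otimes R/[2](x_i)$ has a retraction, and so does
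\[
\mathcal D\otimes Q\longrightarrow\mathcal D\otimes P\otimes Q .
\]
The element $g$ vanishes in $\pi_0$ of the target, and therefore in $\pi_0(\mathcal D\otimes Q)$. Since $x_1^{n_1},\dots,x_h^{n_h}$ is a regular sequence in $D$, this last group is $D/(x_1^{n_1},\dots,x_h^{n_h})$.\qed

\subsection{Proof of Proposition \ref{prop:algebra}}\label{sub:algebra}

Put $I:=(y_1^{n_1},\dots,y_h^{n_h})$ and $y:=y_1+\dots+y_h$. For a multi-index $\alpha$ we write $\mathbf y^\alpha:=\prod y_i^{\alpha_i}$ and $|\alpha|:=\sum\alpha_i$.

Since $2^sf$ has order $t$, we can write
\[
2^sf=\sum_{|\alpha|=t}\gamma_\alpha\,\mathbf y^\alpha
\]
with $\gamma_\alpha\in D$, where at least one coefficient $\gamma_b$ is a unit. Put $e_i:=n_i-1-b_i$. These integers are non-negative because $t<n_i$, and $M:=|e|$ equals $J+t$. Every monomial of degree $n-h$ other than $\prod y_i^{n_i-1}$ lies in $I$. That monomial does not lie in $I$, because $y_1,\dots,y_h$ is a regular sequence. Hence
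\begin{equation}\label{eq:socle}
2^sf\,\mathbf y^e\equiv\gamma_b\prod_iy_i^{n_i-1}\not\equiv0\pmod I .
\end{equation}

We claim that
\begin{equation}\label{eq:lefschetz}
\binom{M}{e_1,\dots,e_h}\,\mathbf y^e\in(y^J)+I .
\end{equation}
For $|\alpha|\le t$ the multinomial theorem gives
\[
\sum_{|q|=M}\ \prod_i\binom{q_i}{\alpha_i}\binom{M}{q_1,\dots,q_h}\mathbf y^q
=\binom{M}{\alpha_1,\dots,\alpha_h,M-|\alpha|}\mathbf y^\alpha\,y^{M-|\alpha|}\ \in\ (y^J).
\]
By Newton interpolation, an integer-valued polynomial $\varphi(q_1,\dots,q_h)$ of degree at most $t$ is an integer combination of the products $\prod_i\binom{q_i}{\alpha_i}$ with $|\alpha|\le t$. For every such $\varphi$ we therefore have
\[
\sum_{|q|=M}\varphi(q)\binom{M}{q_1,\dots,q_h}\mathbf y^q\in(y^J).
\]
Take $\varphi(q):=\prod_i\binom{n_i-1-q_i}{b_i}$, which has degree $t$. Modulo $I$ only the terms with all $q_i\le n_i-1$ remain. For such a term the non-negative integers $n_i-1-q_i$ add up to $t=|b|$. So $\varphi(q)=0$ unless $q=e$, and $\varphi(e)=1$. This proves \eqref{eq:lefschetz}.

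The multinomial coefficient in \eqref{eq:lefschetz} is a product of $h-1$ binomial coefficients with upper entries at most $n$. By Kummer's theorem, the exponent of $2$ in each of them is at most $\lfloor\log n\rfloor$. Odd integers are units in $D$, so \eqref{eq:lefschetz} gives $2^s\mathbf y^e\in(y^J)+I$. If $fy^J$ were in $I$, then $2^sf\,\mathbf y^e$ would be in $I$, contrary to \eqref{eq:socle}.\qed

\section{Appendix: Morava $E$-theory and Drinfeld's ring}\label{sec:appendix}

This section states the known results used above.

\subsection{Morava $E$-theory and Euler classes}\label{sub:euler}

For every $h\ge1$ there is an $E_\infty$-ring spectrum $E$ with the following properties; this is the Goerss--Hopkins--Miller theorem \cite{GH}. Its homotopy is concentrated in even degrees and is $2$-periodic. The ring $E^0$ is a power series ring in $h-1$ variables over the Witt vectors of $\overline{\mathbb F}_2$. Its formal group law $F$ over $E^0$ is a universal deformation of a formal group law of height $h$.

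We use periodicity to place all Euler classes in degree $0$. Write $x_i$ for the Euler class of $L_i$ and $[2](x):=x+_Fx$. Then
\[
E^*(B(S^1)^h)=E^*[[x_1,\dots,x_h]],\qquad E^*(B\Z/2)=E^*[[x]]/([2](x));
\]
see \cite[Sec.\,5]{HKR}. Both rings are concentrated in even degrees.

For a compact Lie group $\Gamma$, let $\mathcal C_\Gamma$ be the stable symmetric monoidal $\infty$-category of local systems of $E$-modules on $B\Gamma$. Equivariant maps of $E$-modules are, by definition, its morphisms. Its unit $\one$ is $E$ with the trivial action. A $\Gamma$-space $X$ defines the object $E[X]:=E\wedge\Sigma^\infty_+X$, and the map from $X$ to a point induces $\epsilon\colon E[X]\to\one$. We have $E[X\times X']\simeq E[X]\otimes E[X']$. Homotopy classes of maps $E[X]\to\one$ form the Borel cohomology group $E^0_\Gamma(X)=E^0(X_{h\Gamma})$, and $g\epsilon$ corresponds to the restriction of $g\in E^0(B\Gamma)$.

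For a complex representation $W$ with Euler class $e(W)$, the Thom isomorphism turns the cofiber sequence $S(W)_+\to S^0\to S^W$ into an exact triangle
\begin{equation}\label{eq:gysin}
E[S(W)]\xrightarrow{\ \epsilon\ }\one\xrightarrow{\ e(W)\ }\one .
\end{equation}

\subsection{Drinfeld's ring}

For $H\subseteq\{1,\dots,h\}$ let $x_H$ be the sum, with respect to $F$, of the $x_i$ with $i\in H$. Drinfeld \cite[Prop.\,4.3]{Drinfeld} proved that the ring $D$ classifying level $2$ structures on $F$ has the following properties. It is a quotient of $E^0[[x_1,\dots,x_h]]$. It is a regular local ring of dimension $h$, with regular system of parameters $x_1,\dots,x_h$. For some unit $U\in D[[z]]$,
\begin{equation}\label{eq:drinfeld}
[2](z)=U(z)\prod_{H\subseteq\{1,\dots,h\}}(z-x_H).
\end{equation}
The use of this ring to detect classes in $E^0(BG)$ goes back to Hopkins, Kuhn \& Ravenel \cite{HKR}.

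Each $x_H$ with $H\ne\emptyset$ has order $1$. Comparing the coefficients of $z$ in \eqref{eq:drinfeld} therefore gives
\begin{equation}\label{eq:ord2}
\ord(2)=2^h-1 .
\end{equation}
This identity is the reason that our argument needs $h\le\log d$.

\subsection{Rational ring spectra}\label{sub:rational}

The $\infty$-category of $E_\infty$-algebras over $\Q$ is equivalent to that of unbounded commutative differential graded $\Q$-algebras. Under this equivalence homotopy groups become homology groups, and module spectra become differential graded modules; see \cite[Secs.\,7.1.2 and 7.1.4]{Lurie}.

\end{document}
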